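\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\title{The $k$-Opt algorithm has exponential running time\\
for every $k\ge 2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Opt algorithm shortens a traveling salesman tour by exchanging up to $k$
edges at a time, until no such exchange helps. Heimann, Hoang, and Hougardy
(ICALP 2024) proved that for $k\ge5$ it can need exponentially many iterations
under every pivot rule. They later settled $k\in\{3,4\}$ and $k=2$ with two
further constructions. We give one short, self-contained proof for all $k\ge2$.
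Our instance is a chain of cycles whose light tours are the states of a counter.
The algorithm cannot stop before the counter is zero, and one iteration changes
the value of the counter by at most $2k$.
\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) one is given a complete graph with edge
weights and looks for a Hamiltonian cycle, or tour, of least weight. The $k$-Opt
algorithm is the classical local search heuristic for it. It moves from the
current tour to a lighter one that has at most $k$ new edges, and it stops when
there is no such tour. The corresponding local search problem is called
TSP/$k$-Opt.

The number of iterations may depend on the pivot rule, which selects one of the
available improvements. Chandra, Karloff, and Tovey~\cite{CKT99} showed that bad
choices can lead to exponentially long runs. For $k=2$ this happens even in the
Euclidean plane~\cite{ERV14}. The \emph{all-exp} property is the stronger
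statement that, from suitable initial tours, every run is exponentially long.

Krentel~\cite{Kre89} established the all-exp property of TSP/$k$-Opt for very
large constants~$k$. Heimann, Hoang, and Hougardy~\cite{HHH24} proved it for all
$k\ge5$. They modify a Max-Cut instance of Michel and Scott~\cite{MS23} and
simulate its flips with parity gadgets, double gadgets, and XOR gadgets.
In~\cite{HHH26a} the same authors gave a second reduction from the Michel--Scott
result, based on vertex gadgets and path gadgets. It covers $k\in\{3,4\}$ and
simplifies the proof for $k\ge5$. Recently they settled $k=2$ by a direct
recursive construction~\cite{HHH26c}. A result for $k=2$ does not by itself carry
over to larger $k$, because larger exchanges may create shortcuts.

We prove the main theorem of~\cite{HHH24}, together with the cases $k\le4$, by a
single argument.

\begin{theorem}\label{thm:main}
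TSP/$k$-Opt has the all-exp property for every $k\ge2$. More precisely, for all
integers $k,n\ge2$ there are a TSP instance with $2k(2k+1)n$ vertices and an
initial tour from which every run of the $k$-Opt algorithm takes at least
$2^n/(4k)$ iterations. The edge weights are nonnegative integers with $O(kn)$
bits.
\end{theorem}

The proofs in~\cite{HHH24,HHH26a,HHH26c} determine which moves are improving
along a run. Our proof avoids this task, and it uses neither Max-Cut nor any
other earlier result. We build an instance whose light tours correspond to the
states of a counter, and we start the counter at the value $2^{n-1}$
(Section~\ref{sec:construction}). It then suffices to exhibit one improving
exchange of two edges for each nonzero state, and to show that no exchange of $k$
edges between light tours changes the value by more than $2k$
(Section~\ref{sec:allexp}).

Several ingredients have precedents. Forcing a tour to traverse a cycle in one
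piece, by making all edges that leave the cycle expensive, is the idea behind the
transformation of Noon and Bean~\cite{NB93} for the generalized TSP. Kami\'nski,
Medvedev, and Milani\v{c}~\cite{KMM11} constructed layered graphs in which
rerouting a path one vertex at a time takes exponentially many steps. There, as
here, every second pair of consecutive layers is joined by a zigzag. Counters
made of variables along a path were used for local search by Kaznatcheev, Cohen,
and Jeavons~\cite{KCJ20}. Heimann, Hoang, and Hougardy~\cite{HHH26b} proved the
all-exp property for a constraint problem on a path, in which each level goes
through two cycles for each cycle of the next one. What we add is an arithmetic
counter that changes of size $k$ cannot shortcut, and an encoding in which
changing one of its coordinates by one exchanges only two tour edges.

\section{Preliminaries}

\subsection{TSP/\texorpdfstring{$k$}{k}-Opt}

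A TSP instance is a complete undirected graph with a nonnegative weight $w(e)$ on
each edge~$e$. A \emph{tour} is a Hamiltonian cycle. We identify cycles with their
edge sets, write $w(\tau)$ for the total weight of a tour $\tau$, and denote
symmetric difference by~$\triangle$. A tour $\tau'$ arises from a tour $\tau$ by a
\emph{$k$-swap} if $|\tau\setminus\tau'|\le k$. The swap is \emph{improving} if
$w(\tau')<w(\tau)$. A tour without an improving $k$-swap is a \emph{local optimum}.

\subsection{The all-exp property}

A \emph{run} of the $k$-Opt algorithm is a sequence of improving $k$-swaps, called
\emph{iterations}, that leads from the initial tour to a local optimum. A lower
bound on the length of all runs is thus a lower bound for all pivot rules.

\begin{definition}[All-exp property]
For fixed $k$, TSP/$k$-Opt has the \emph{all-exp property} if there are a constant
$c>1$ and, for infinitely many $N$, an instance with $N$ vertices and an initial
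tour from which every run has $\Omega(c^N)$ iterations.
\end{definition}

\section{The main construction}\label{sec:construction}

Fix $k,n\ge2$ and put
\[
  m=2k+1,\qquad h=kn,\qquad \ell=2h .
\]
Our instance consists of $h$ cycles of length $2m$. A light tour will visit these
cycles in order and omit one edge of each. The positions at which it enters and
leaves them record, modulo $m$, the $\ell$ coordinates of a counter.

\subsection{The counter}

For $1\le j<\ell$ let $r_j=2$ if $j$ is a multiple of $2k$, and let $r_j=1$
otherwise. Exactly $n-1$ of these numbers equal two, and $r_j=1$ for all odd~$j$.

\begin{definition}[State]
A \emph{state} is a vector $x\in\Z^\ell$ with $x_1=0$ and
\begin{equation}\label{eq:state}
  x_{j+1}=r_jx_j+d_j(x),\qquad d_j(x)\in\{0,\dots,r_j\},
  \qquad\text{for } 1\le j<\ell .
\end{equation}
We call the numbers $d_j(x)$ the \emph{digits} of $x$, and $x_\ell$ its
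\emph{value}.
\end{definition}

Every choice of digits in these ranges determines exactly one state.

\subsection{Rings and links}

We define a graph $G$ with vertex set $\{1,\dots,\ell\}\times\Z_m$. The vertices
with first coordinate $j$ form \emph{layer}~$j$. Second coordinates are always read
modulo~$m$. Each edge of $G$ has a \emph{level} and a \emph{digit}:
\begin{itemize}
\item For $1\le j<\ell$, $a\in\Z_m$, and $d\in\{0,\dots,r_j\}$, an edge of level $j$
  and digit $d$ joins $(j,a)$ to $(j+1,\,r_ja+d)$. These edges are distinct, as
  $m>2$.
\item For $a\in\Z_m$, an edge of level $\ell$ and digit $0$ joins $(\ell,a)$ to
  $(1,0)$.
\end{itemize}
The edges of an odd level $j=2i-1$ form the cycle
\[
  (j,0),\ (j+1,1),\ (j,1),\ (j+1,2),\ \dots,\ (j,m-1),\ (j+1,0)
\]
through all vertices of layers $2i-1$ and $2i$. We call this cycle the \emph{ring}
$R_i$ and write $R=R_1\cup\dots\cup R_h$. The edges of even level are \emph{links}.
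A link of level $2i$ joins $R_i$ to $R_{i+1}$, where $R_{h+1}=R_1$.

We make $G$ complete by adding all missing edges, which we call \emph{non-edges}.
With $M=m\cdot3^\ell$, the weights are
\[
  w(e)=\begin{cases}
    (1-d)\cdot3^{\ell-j} & \text{if $e$ is a ring edge of level $j$ and digit $d$,}\\
    M+d\cdot3^{\ell-j}   & \text{if $e$ is a link of level $j$ and digit $d$,}\\
    2M                   & \text{if $e$ is a non-edge.}
  \end{cases}
\]
This instance has $\ell m=2k(2k+1)n$ vertices. Its weights are integers between
$0$ and $2M$, so they have $O(kn)$ bits.

\subsection{Initial tour}

For a state $x$, let $C(x)$ be the cycle $(1,x_1),(2,x_2),\dots,(\ell,x_\ell)$
of~$G$. It has one edge of each level, and its edge of level $j<\ell$ has digit
$d_j(x)$. Define
\[
  \tau(x)=R\mathbin{\triangle}C(x).
\]
In other words, each ring edge of $C(x)$ is replaced by the path that goes the
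other way around its ring. Hence $\tau(x)$ is a tour; see Figure~\ref{fig:tour}.

The initial tour is $\tau(x^*)$, where $x^*$ is the state with digits
$1,0,\dots,0$. The value of $x^*$ is $r_2r_3\cdots r_{\ell-1}=2^{n-1}$.

\newcommand{\tourpanel}[1]{%
  \foreach \c in {3,5}{
    \foreach \p/\q in {0/1,1/2,2/3,3/4,4/0}{
      \draw[thick] (\c+1,\p)--(\c,\p)--(\c+1,\q);}}
  \draw[white,line width=2pt] (3,1)--(4,1) (5,#1)--(6,3);
  \draw[red,thick,dashed] (3,1)--(4,1) (5,#1)--(6,3);
  \draw[red,very thick] (2.5,1)--(3,1) (4,1)--(5,#1) (6,3)--(6.5,3);
  \foreach \c in {3,4,5,6}{
    \node at (\c,-0.8) {\small $j=\c$};
    \foreach \p in {0,...,4}{\fill (\c,\p) circle (0.8mm);}}
  \foreach \p in {0,...,4}{\node at (2.3,\p) {\small $\p$};}}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.45cm,y=0.7cm]
  \tourpanel{3}
  \begin{scope}[xshift=7.6cm]\tourpanel{2}\end{scope}
\end{tikzpicture}
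\caption{The rings $R_2$ and $R_3$ for $k=2$. Solid edges belong to $\tau(x)$. Red
edges, solid or dashed, belong to $C(x)$. On the left,
$(x_3,x_4,x_5,x_6)=(1,1,3,3)$. Decreasing $x_5$ by one is a 2-swap and gives the
tour on the right.}
\label{fig:tour}
\end{figure}

\subsection{Correspondence between states and tours}

For states $x$ and $y$ we have
$\tau(x)\mathbin{\triangle}\tau(y)=C(x)\mathbin{\triangle}C(y)$. The left side has
$2\,|\tau(x)\setminus\tau(y)|$ edges. The right side has two edges for each level
on which the two cycles differ. This gives the following.

\begin{observation}\label{obs:swap}
The tour $\tau(y)$ arises from $\tau(x)$ by a $q$-swap if and only if $C(x)$ and
$C(y)$ use different edges on at most $q$ levels.
\end{observation}

Next we compute the weight of $\tau(x)$. The ring of an odd level $j$ has weight
$m\cdot3^{\ell-j}$, and $\tau(x)$ omits from it an edge of weight
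$(1-d_j(x))\,3^{\ell-j}$. Adding the $h$ links, we obtain
\begin{equation}\label{eq:weight}
  w(\tau(x))=hM+(m-1)\sum_{j\text{ odd}}3^{\ell-j}
  +\sum_{j=1}^{\ell-1}d_j(x)\,3^{\ell-j}.
\end{equation}
Only the last sum depends on $x$. We call a tour \emph{light} if its weight is less
than $(h+1)M$.

\begin{lemma}\label{lem:light}
A tour is light if and only if it equals $\tau(x)$ for some state $x$.
\end{lemma}

\begin{proof}
The two sums in~\eqref{eq:weight} give each power $3^{\ell-j}$ a total coefficient
of at most~$m$. Hence $w(\tau(x))<hM+m\cdot3^\ell=(h+1)M$.

Conversely, let $\tau$ be a light tour, and let $p$ be the number of its edges
that join different rings. Deleting these edges leaves $p$ paths, each within the
vertex set of one ring, so $p\ge h$. Each deleted edge weighs at least $M$, so
$p=h$. Moreover, $\tau$ contains no non-edge: whether inside a ring or between two
rings, a non-edge would raise the weight to at least $(h+1)M$. Thus each ring
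$R_i$ is covered by a single path, which consists of all edges of $R_i$ but one.
Call the missing edge $e_{2i-1}$.

The tour therefore visits each of the $h\ge3$ rings once, and links only join
cyclically consecutive rings. So $\tau$ has exactly one link $e_{2i}$ of each even
level~$2i$. The links $e_{2i-2}$ and $e_{2i}$, where $e_0=e_\ell$, meet $R_i$ in
layers $2i-1$ and $2i$, respectively. They do so at the ends of the path covering
$R_i$, which are the ends of $e_{2i-1}$. Hence $e_1,\dots,e_\ell$ form a cycle $C$
that passes through the layers in order, and $\tau=R\mathbin{\triangle}C$. The
vertex of $C$ in layer~$1$ is $(1,0)$, since it lies on $e_\ell$. Let $x$ be the
state whose digits are those of $e_1,\dots,e_{\ell-1}$. By induction on $j$, the
vertex of $C$ in layer $j$ is $(j,x_j)$. So $C=C(x)$ and $\tau=\tau(x)$.
\end{proof}

\section{All-exp property for \texorpdfstring{$k\ge2$}{k >= 2}}\label{sec:allexp}

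\subsection{Effect of swaps on the counter}

We first show that the algorithm cannot stop before the counter is zero.

\begin{lemma}\label{lem:progress}
For every state $x\ne0$, the tour $\tau(x)$ has an improving $2$-swap.
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $d_j(x)>0$, and obtain $y$ from $x$ by decreasing
$x_{j+1}$ by one. This lowers digit $j$ by one. If $j+1<\ell$, it also raises digit
$j+1$ from $0$ to $r_{j+1}$. No other digit changes, so $y$ is a state. The cycles
$C(x)$ and $C(y)$ differ only on levels $j$ and $j+1$. By
Observation~\ref{obs:swap}, $\tau(y)$ arises from $\tau(x)$ by a 2-swap, and
by~\eqref{eq:weight},
\[
  w(\tau(x))-w(\tau(y))\ \ge\ 3^{\ell-j}-2\cdot3^{\ell-j-1}\ >\ 0. \qedhere
\]
\end{proof}

The second lemma rules out shortcuts. Its proof does not involve the weights.

\begin{lemma}\label{lem:slow}
Let $x$ and $y$ be states such that $\tau(y)$ arises from $\tau(x)$ by a $k$-swap.
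Then $|x_j-y_j|\le2k$ for all $j$. In particular, the values of $x$ and $y$ differ
by at most $2k$.
\end{lemma}

\begin{proof}
Put $\delta_j=|x_j-y_j|$. Then $\delta_1=0$, and~\eqref{eq:state} gives
\begin{equation}\label{eq:growth}
  \delta_{j+1}\le r_j(\delta_j+1)\qquad\text{for } 1\le j<\ell .
\end{equation}
Suppose the lemma fails. Let $t$ be the smallest index with $\delta_t>2k$, and let
$s<t$ be the largest index with $\delta_s=0$. Since $\delta_{s+1}\le2$, we have
$t\ge s+2$.

For $s<j<t$ we have $0<\delta_j\le2k<m$. So $C(x)$ and $C(y)$ use different vertices
in layer~$j$, and hence different edges on levels $j-1$ and~$j$. Thus they differ
on all the levels $s,\dots,t-1$, and Observation~\ref{obs:swap} yields $t-s\le k$.
Consequently, at most one of $r_s,\dots,r_{t-1}$ equals two.
Applying~\eqref{eq:growth} repeatedly, starting from $\delta_s=0$, we get
\[
  \delta_t\ \le\ \sum_{j=s}^{t-1}r_jr_{j+1}\cdots r_{t-1}\ \le\ 2(t-s)\ \le\ 2k,
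\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Consider any run of the $k$-Opt algorithm from $\tau(x^*)$. The initial tour is
light and the weight decreases, so by Lemma~\ref{lem:light} every tour of the run
is $\tau(x)$ for some state~$x$. Every 2-swap is a $k$-swap, so by
Lemma~\ref{lem:progress} the last state is~$0$. The value of the state therefore
goes from $2^{n-1}$ to~$0$. By Lemma~\ref{lem:slow} it drops by at most $2k$ in each
iteration. Hence the run has at least $2^{n-1}/(2k)=2^n/(4k)$ iterations. For
fixed~$k$, this is exponential in the number $2k(2k+1)n$ of vertices. \qed

\section{Conclusion}

We have derived the all-exp property of TSP/$k$-Opt for every $k\ge2$ from one
construction. The proof uses only that all 2-swaps are allowed and that no move
exchanges more than $k$ edges. It therefore applies to every neighborhood between
2-Opt and $k$-Opt, including 2.5-Opt, which has a construction of its own
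in~\cite{HHH26a}. By an observation of Krentel~\cite{Kre89}, it also applies to
metric TSP: adding $2M$ to all weights enforces the triangle inequality and
changes no run.

Our argument concerns the number of iterations only. It does not reprove the
second result of~\cite{HHH24}, the PLS-completeness of TSP/$k$-Opt for $k\ge17$.
Indeed, our instances are easy to solve by other means, since
Lemma~\ref{lem:light} and~\eqref{eq:weight} show that $\tau(0)$ is an optimal tour.

\begin{thebibliography}{HHH26a}

\bibitem[CKT99]{CKT99}
B.~Chandra, H.~Karloff, and C.~Tovey.
New results on the old $k$-opt algorithm for the traveling salesman problem.
\emph{SIAM Journal on Computing}, 28(6):1998--2029, 1999.

\bibitem[ERV14]{ERV14}
M.~Englert, H.~R\"oglin, and B.~V\"ocking.
Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP.
\emph{Algorithmica}, 68(1):190--264, 2014.

\bibitem[HHH24]{HHH24}
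S.~Heimann, H.~P. Hoang, and S.~Hougardy.
The $k$-Opt algorithm for the Traveling Salesman Problem has exponential running
time for $k\ge5$.
In \emph{ICALP 2024}, LIPIcs 297, article~84. arXiv:2402.07061.

\bibitem[HHH26a]{HHH26a}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
A near-complete resolution of the exponential-time complexity of $k$-opt for the
traveling salesman problem.
In \emph{SODA 2026}, pages 5861--5885. arXiv:2507.12304.

\bibitem[HHH26b]{HHH26b}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Exponential local search in bounded-occurrence MAX-CSP.
arXiv:2610.16898, 2026.

\bibitem[HHH26c]{HHH26c}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Closing all-exp gaps in local search for the Traveling Salesman Problem and
Maximum Constraint Assignment.
arXiv:2610.31513, 2026.

\bibitem[KCJ20]{KCJ20}
A.~Kaznatcheev, D.~A. Cohen, and P.~G. Jeavons.
Representing fitness landscapes by valued constraints to understand the
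complexity of local search.
\emph{Journal of Artificial Intelligence Research}, 69:1077--1102, 2020.

\bibitem[KMM11]{KMM11}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Shortest paths between shortest paths.
\emph{Theoretical Computer Science}, 412(39):5205--5210, 2011.
See also arXiv:1008.4563.

\bibitem[Kre89]{Kre89}
M.~W. Krentel.
Structure in locally optimal solutions.
In \emph{FOCS 1989}, pages 216--221.

\bibitem[MS23]{MS23}
L.~Michel and A.~Scott.
Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut.
arXiv preprint, 2023.

\bibitem[NB93]{NB93}
C.~E. Noon and J.~C. Bean.
An efficient transformation of the generalized traveling salesman problem.
\emph{INFOR}, 31(1):39--44, 1993.

\end{thebibliography}

\end{document}
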